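\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{introHazama}{Theorem \ref{thm_Hazama}}
\newtheorem*{introOdd}{Theorem \ref{thm_Odd}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\barK}{\overline{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\reldim}{\operatorname{rel\,dim}}
\newcommand{\der}{\mathrm{der}}

\title{On the product theorems for the $\ell$-adic monodromy\\ of nonsimple abelian varieties}
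\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of Lombardo's $\ell$-adic analogues of the product theorems of Hazama and Ichikawa. For the latter, a single statement about dimensions modulo $4$ replaces the type-by-type determination of the monodromy algebras. We also treat positive characteristic, and simplify the application to abelian varieties of dimension at most $5$.
\end{abstract}

\section{Introduction}
Let $A$ be an abelian variety over a finitely generated field $K$ of characteristic zero, and let $\ell$ be a prime. Write $G_\ell(A)$ for the Zariski closure of the image of Galois acting on the Tate module $T_\ell(A)\otimes\mathbb{Q}_\ell$, and put $H_\ell(A)=(G_\ell(A)\cap\operatorname{SL})^0$. The Lie algebra $\fh_A=\operatorname{Lie}H_\ell(A)\otimes\Ql$ acts on $V_A=T_\ell(A)\otimes\Ql$. One always has $H_\ell(A\times B)\subseteq H_\ell(A)\times H_\ell(B)$, and the main results of Lombardo's paper \cite{Lom} are two criteria for equality. Our purpose is to prove both directly. The first, \cite[Theorem 4.1]{Lom}, is modelled on a result of Hazama \cite{Haz} about Hodge groups.

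\begin{introHazama}
Let $A_1,A_2$ be abelian varieties over a finitely generated field $K$ of characteristic zero, with $\Hom_{\barK}(A_1,A_2)=0$. Assume that, for a given prime $\ell$:
\begin{enumerate}
\item each $\fh_{A_i}$ is semisimple, with simple ideals $\fh_{i,1},\ldots,\fh_{i,n_i}$;
\item each $V_{A_i}$ is a direct sum of submodules $V_{i,1},\ldots,V_{i,n_i}$, where $\fh_{i,j}$ acts faithfully on $V_{i,j}$ and trivially on the other summands;
\item whenever $\fh_{1,j}\cong\fh_{2,k}$, there is an isomorphism $\varphi:\fh_{1,j}\to\fh_{2,k}$ such that $V_{1,j}$ and $\varphi^*V_{2,k}$ are sums of copies of one simple module $W$, whose isomorphism class is fixed by $\operatorname{Aut}(\fh_{1,j})$.
\end{enumerate}
Then $H_\ell(A_1\times A_2)=H_\ell(A_1)\times H_\ell(A_2)$.
\end{introHazama}

In \cite{Lom} condition 3 is also imposed on pairs of ideals of the same $\fh_{A_i}$; we shall not need this. The second criterion, \cite[Theorem 4.7]{Lom}, is the harder one, since it assumes nothing about the Galois action. It is modelled on a theorem of Ichikawa \cite{Ich} and involves the following invariant.

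\begin{definition}
Let $A$ be absolutely simple, let $E$ be the center of $D=\End_{\barK}(A)\otimes\mathbb{Q}$, and put $e=[E:\mathbb{Q}]$ and $d^2=[D:E]$. The \emph{relative dimension} $\reldim(A)$ is $\dim A/de$ when $E$ is totally real (Albert types I, II, III), and $2\dim A/de$ when $E$ is a CM field (type IV).
\end{definition}

\begin{introOdd}
Over a finitely generated field $K$ of characteristic zero, consider absolutely simple abelian varieties $A'_1,\ldots,A'_n$ of type I, II or III and $A''_1,\ldots,A''_m$ of type IV. Assume that all have odd relative dimension and that no two are $\barK$-isogenous. If $A/K$ is $\barK$-isogenous to their product, then for every prime $\ell$
\[
H_\ell(A)\cong\prod_{i=1}^nH_\ell(A'_i)\times H_\ell\Big(\prod_{j=1}^mA''_j\Big).
\]
\end{introOdd}

The only earlier proof we know is the one in \cite{Lom}. It first lists the possible simple ideals of $\fh_B$ for each factor $B$. For types I and II this is a theorem of Banaszak, Gajda and Kraso\'n \cite{BGK1}, and for type III it is an amended form of \cite{BGK2}. For type IV the list is found at split primes and carried to the others by Serre's $\ell$-independence of the formal character and the work of Larsen and Pink \cite{LP}. The factors $A'_i$ are then separated by theorem \ref{thm_Hazama}, after a check on diagram automorphisms, and a second criterion separates them from the $A''_j$. Both criteria rest on a generalization of a lemma of Ribet and on a lemma of Hazama about ranks.

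We need none of these steps, and our proof of theorem \ref{thm_Odd} does not use theorem \ref{thm_Hazama}. If the decomposition fails, one simple ideal $\fs$ of $\fh_A$ acts on two different factors. We then have two $\fs$-modules, and it is enough to compare their dimensions: \emph{if a self-dual minuscule module has dimension not divisible by $4$, it is the only minuscule module with dimension not divisible by $4$} (lemma \ref{lem_Four}). This covers all Albert types and all primes at once. The arithmetic input consists of three general theorems, also used in \cite{Lom}: those of Faltings on homomorphisms, of Bogomolov on homotheties, and of Pink on minuscule weights.

The tools themselves are classical. The common ideal comes from Goursat's lemma. Parity arguments with minuscule modules go back to Serre \cite{Ser79,Ser85} and underlie \cite{Ich,BGK1,BGK2}, and the special role of $\mathfrak{sl}_{2^r}$ already appears in \cite{Lom}. What we contribute is the shorter route.

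Theorems \ref{thm_Hazama} and \ref{thm_Odd} are proved by the end of section \ref{sect_Products}, and the last two sections are complements. Section \ref{sect_PosChar} obtains the positive-characteristic versions from the same proofs. In section \ref{sect_Five} we adapt an argument of Moonen and Zarhin \cite{MZ99} to show that a variety of type I or II whose relative dimension is odd or $2$ splits off from \emph{any} variety of which it is not an isogeny factor. This replaces the case analysis in the proof of \cite[Theorem 6.1]{Lom}, on varieties of dimension at most $5$. We also point out that \cite[Corollary 4.5]{Lom} needs a correction for CM surfaces (remark \ref{rmk_CM}).

\section{Preliminaries}\label{sect_Prelim}
\subsection{Notation}
In sections \ref{sect_Prelim} and \ref{sect_Lemmas} the finitely generated field $K$ may have any characteristic, and $\ell\neq\operatorname{char}K$. In positive characteristic we follow \cite{Lom} and define $H_\ell(A)=(G_\ell(A)^0)^{\der}$. We keep the notation $V_A$, $\fh_A$, and put $\fg_A=\operatorname{Lie}G_\ell(A)\otimes\Ql$. Isogenies and finite extensions of $K$ change neither $H_\ell(A)$ nor $\fg_A$. Homomorphisms and simple factors of abelian varieties are always taken over $\barK$.

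Let $\fh$ be a reductive Lie algebra over $\Ql$. For a simple ideal $\fs$ we write $\fh=\fs\oplus\fs^\perp$, where $\fs^\perp$ is the sum of the center and the other simple ideals. A simple $\fh$-module $W$ is the tensor product of a character of the center and of simple $\fs$-modules $W_\fs$, one for each $\fs$. We call the $W_\fs$ the \emph{tensor factors} of $W$. If $W$ is self-dual, so is each $W_\fs$.

A \emph{minuscule} module over a simple Lie algebra is a nontrivial simple module whose weights form one orbit under the Weyl group. For the classical algebras they are as follows \cite[Ch.~VIII, \S7.3 and \S13]{Bou}.
\begin{center}
\begin{tabular}{lll}
\hline
Type & Minuscule modules & Dimensions\\
\hline
$A_{n-1}$ ($n\geq2$) & $\Lambda^k\mathrm{Std}$ for $0<k<n$, with dual $\Lambda^{n-k}\mathrm{Std}$ & $\binom nk$\\
$B_l$ ($l\geq2$) & spin & $2^l$\\
$C_l$ ($l\geq3$) & standard & $2l$\\
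$D_l$ ($l\geq4$) & standard, two half-spin & $2l,\ 2^{l-1},\ 2^{l-1}$\\
\hline
\end{tabular}
\end{center}

\subsection{The groups $H_\ell(A)$}
A polarization gives a nondegenerate alternating form on $V_A$, whose adjunction $x\mapsto x^\dagger$ extends the Rosati involution. Galois multiplies this form by the cyclotomic character. Hence $x+x^\dagger=\nu(x)\Id$ for all $x\in\fg_A$, where $\nu$ is a character of $\fg_A$. Taking traces shows that $\fh_A=\ker\nu$ in characteristic zero.

The subalgebra $\fg_{A\times B}\subseteq\fg_A\oplus\fg_B$ surjects onto both summands, compatibly with $\nu$. Thus, in any characteristic, $\fh_{A\times B}$ lies in $\fh_A\oplus\fh_B$ and surjects onto both summands. In particular $V_A$ has the same submodules under $\fh_{A\times B}$ as under $\fh_A$. Moreover, a simple ideal of $\fh_{A\times B}$ either kills $V_A$ or maps isomorphically onto a simple ideal of $\fh_A$.

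\begin{theorem}[Faltings \cite{Fal83,Fal84}; Tate, Zarhin and Mori if $\operatorname{char}K>0$, see \cite{MB}]\label{thm_Faltings}
The group $G_\ell(A)^0$ is reductive, and $\Hom(A,B)\otimes\Ql=\Hom_{\fg_{A\times B}}(V_A,V_B)$.
\end{theorem}

\begin{theorem}[Bogomolov \cite{Bog}; Pink {\cite[Corollary 5.11]{Pink}}]\label{thm_Pink}
If $\operatorname{char}K=0$, then $\fg_A=\fh_A\oplus\Ql\Id$, and $A$ has the following property:
\begin{enumerate}
\item[\textup{(M)}] the simple ideals of $\fh_A$ are classical, and every nontrivial tensor factor of a simple submodule of $V_A$ is minuscule.
\end{enumerate}
\end{theorem}

The results of \cite{Bog,Pink} are stated for number fields. They extend to finitely generated fields because $A$ has a specialization over a number field with the same $G_\ell$ \cite[Proposition 1.3]{Noot}.

Since $[\fg_A,\fg_A]\subseteq\fh_A\subseteq\fg_A$, the algebra $\fh_A$ is reductive, and $V_A$ is a direct sum of simple $\fg_A$-modules that remain simple under $\fh_A$. We recall three standard consequences of theorem \ref{thm_Faltings}, with their proofs.

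\begin{proposition}\label{prop_Basic}
\leavevmode
\begin{enumerate}
\item[(a)] If $A$ has no factor of type IV, then $\fh_A$ is semisimple and $\fg_A\subseteq\fh_A+\Ql\Id$.
\item[(b)] Suppose that $\operatorname{char}K=0$ or that $A\times B$ has no factor of type IV. If $V_A$ and $V_B$ have isomorphic simple $\fh_{A\times B}$-submodules, then $\Hom(A,B)\neq0$.
\item[(c)] Let $A$ be absolutely simple and $W\subseteq V_A$ a simple $\fh_A$-submodule. If $A$ is of type IV, then $\dim W=\reldim(A)$. Otherwise $W$ is self-dual and $\dim W=2\reldim(A)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By theorem \ref{thm_Faltings}, a central element $z$ of $\fg_A$ lies in the center of $\End(A)\otimes\Ql$. The Rosati involution is trivial there, so $2z=z+z^\dagger$ is a scalar. Hence $\fg_A\subseteq[\fg_A,\fg_A]+\Ql\Id$. As the elements of $\fh_A$ have trace zero, $\fh_A=[\fg_A,\fg_A]$.

(b) By (a) or theorem \ref{thm_Pink}, we have $\fg_{A\times B}\subseteq\fh_{A\times B}+\Ql\Id$. By semisimplicity there is a nonzero $\fh_{A\times B}$-linear map $V_A\to V_B$. It is then $\fg_{A\times B}$-linear, and theorem \ref{thm_Faltings} applies.

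(c) The commutant of $\fg_A$ is $D\otimes\Ql\cong\prod_{\sigma:E\to\Ql}M_d(\Ql)$. So each eigenspace $V_\sigma$ of $E$ is a sum of $d$ copies of a simple module $W_\sigma$, and $W$ is isomorphic to some $W_\sigma$. The $e$ eigenspaces have equal dimension, because elements of $E$ have rational characteristic polynomials on $V_A$. Thus $\dim W=2\dim A/de$. If $A$ is not of type IV, the elements of $E$ are self-adjoint, so the $V_\sigma$ are mutually orthogonal. Each $V_\sigma$ is then nondegenerate, hence self-dual, and so is $W_\sigma$.
\end{proof}

\section{Preliminary lemmas}\label{sect_Lemmas}
The first lemma is a form of Goursat's.

\begin{lemma}\label{lem_Goursat}
Let $X,Y$ be abelian varieties over $K$, with $\fh_X$ semisimple. If $H_\ell(X\times Y)\neq H_\ell(X)\times H_\ell(Y)$, then some simple ideal of $\fh_{X\times Y}$ acts nontrivially on both $V_X$ and $V_Y$.
\end{lemma}

\begin{proof}
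As $\fh_X$ is semisimple, the sum of the simple ideals that act nontrivially on $V_X$ maps onto $\fh_X$. If all of them kill $V_Y$, then $\fh_{X\times Y}$ contains $\fh_X\oplus0$. It also surjects onto $\fh_Y$, so it equals $\fh_X\oplus\fh_Y$. The two groups, being connected, then coincide.
\end{proof}

\begin{lemma}\label{lem_Four}
Let $W$ be a self-dual minuscule module over a classical simple Lie algebra $\fs$. Then $\dim W$ is even. If $U$ is a minuscule $\fs$-module and neither $\dim W$ nor $\dim U$ is divisible by $4$, then $U\cong W$.
\end{lemma}

\begin{proof}
In types $B$, $C$, $D$ every minuscule module has even dimension, and at most one has dimension not divisible by $4$. In type $A_{n-1}$, self-duality means that $n=2m$ and $W=\Lambda^m\mathrm{Std}$. By Legendre's formula, the $2$-adic valuation $v_2\binom{2m}{m}$ is the number of ones in the binary expansion of $m$. So $\dim W$ is even, and it is divisible by $4$ unless $n$ is a power of $2$. When $n$ is a power of $2$, the identity $k\binom nk=n\binom{n-1}{k-1}$ gives $v_2\binom nk\geq v_2(n)-v_2(k)\geq2$ for all $0<k<n$ other than $k=m$.
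\end{proof}

\section{The two criteria for $H_\ell$ to be a product}\label{sect_Products}
\subsection{The criterion modelled on Hazama's theorem}

\begin{theorem}\label{thm_Hazama}
Let $A_1,A_2$ be abelian varieties over a finitely generated field $K$ of characteristic zero, with $\Hom_{\barK}(A_1,A_2)=0$. Assume that, for a given prime $\ell$:
\begin{enumerate}
\item each $\fh_{A_i}$ is semisimple, with simple ideals $\fh_{i,1},\ldots,\fh_{i,n_i}$;
\item each $V_{A_i}$ is a direct sum of submodules $V_{i,1},\ldots,V_{i,n_i}$, where $\fh_{i,j}$ acts faithfully on $V_{i,j}$ and trivially on the other summands;
\item whenever $\fh_{1,j}\cong\fh_{2,k}$, there is an isomorphism $\varphi:\fh_{1,j}\to\fh_{2,k}$ such that $V_{1,j}$ and $\varphi^*V_{2,k}$ are sums of copies of one simple module $W$, whose isomorphism class is fixed by $\operatorname{Aut}(\fh_{1,j})$.
\end{enumerate}
Then $H_\ell(A_1\times A_2)=H_\ell(A_1)\times H_\ell(A_2)$.
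\end{theorem}

\begin{proof}
If not, lemma \ref{lem_Goursat} gives a simple ideal $\fs$ of $\fh_{A_1\times A_2}$ that projects isomorphically onto some $\fh_{1,j}$ and some $\fh_{2,k}$. The resulting isomorphism $\fh_{1,j}\to\fh_{2,k}$ differs from $\varphi$ by an automorphism. By condition 3, the $\fs$-modules $V_{1,j}$ and $V_{2,k}$ therefore have isomorphic simple submodules. The projections of $\fs^\perp$ commute with $\fh_{1,j}$ and $\fh_{2,k}$, so they lie in the sums of the remaining ideals. By condition 2, $\fs^\perp$ kills $V_{1,j}$ and $V_{2,k}$. The two submodules are thus isomorphic over all of $\fh_{A_1\times A_2}$, and proposition \ref{prop_Basic}(b) gives $\Hom(A_1,A_2)\neq0$, a contradiction.
\end{proof}

\subsection{Varieties of odd relative dimension}

\begin{theorem}\label{thm_Odd}
Over a finitely generated field $K$ of characteristic zero, consider absolutely simple abelian varieties $A'_1,\ldots,A'_n$ of type I, II or III and $A''_1,\ldots,A''_m$ of type IV. Assume that all have odd relative dimension and that no two are $\barK$-isogenous. If $A/K$ is $\barK$-isogenous to their product, then for every prime $\ell$
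\[
H_\ell(A)\cong\prod_{i=1}^nH_\ell(A'_i)\times H_\ell\Big(\prod_{j=1}^mA''_j\Big).
\]
\end{theorem}

\begin{proof}
We may take $A$ to be the product itself. By proposition \ref{prop_Basic}(c), a simple $\fh_A$-submodule of $V_{A''_j}$ has odd dimension, while a simple submodule $W$ of $V_{A'_i}$ is self-dual of dimension $2$ modulo $4$. The nontrivial tensor factors of such a $W$ are self-dual and, by (M), minuscule. They have even dimension by lemma \ref{lem_Four}, so there is only one of them. The center of $\fh_A$ kills $W$ by proposition \ref{prop_Basic}(a). Hence:
\begin{quote}
$(*)$ if a simple ideal $\fs$ of $\fh_A$ acts nontrivially on a simple submodule $W$ of some $V_{A'_i}$, then $\fs^\perp$ kills $W$, and $W=W_\fs$ is a self-dual minuscule $\fs$-module.
\end{quote}

By induction on $n$, it is enough to show that $H_\ell(A)=H_\ell(A'_1)\times H_\ell(Y)$, where $Y$ is the product of all the other factors. Suppose this fails. By lemma \ref{lem_Goursat}, some simple ideal $\fs$ acts nontrivially on simple submodules $W\subseteq V_{A'_1}$ and $U\subseteq V_B$, where $B$ is one of the other factors. The tensor factor $U_\fs$ is minuscule by (M). Its dimension divides $\dim U$, so it is not divisible by $4$. Now $(*)$ and lemma \ref{lem_Four} give $U_\fs\cong W_\fs$.

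In particular $\dim U$ is even, so $B$ is not of type IV. Then $(*)$ applies to $U$ as well, and $U\cong W$ as $\fh_A$-modules. Proposition \ref{prop_Basic}(b) gives $\Hom(A'_1,B)\neq0$, a contradiction.
\end{proof}

\section{The criteria in positive characteristic}\label{sect_PosChar}

\begin{theorem}\label{thm_p}
Let $K$ be finitely generated of characteristic $p>0$, and let $\ell\neq p$. Theorem \ref{thm_Hazama} holds over $K$ if $A_1$ and $A_2$ have no factor of type IV. Theorem \ref{thm_Odd} holds over $K$, for this $\ell$, if every $A'_i$ and $A''_j$ has property \textup{(M)}.
\end{theorem}

\begin{proof}
In section \ref{sect_Products} the characteristic entered only through proposition \ref{prop_Basic}(b) and, in the second proof, through property (M) for the individual factors. The latter is now a hypothesis. The former is applied to $A_1\times A_2$ and to $A'_1\times B$, which have no factor of type IV.
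\end{proof}

By a theorem of Zarhin \cite[Theorem 4.2]{Zar}, property (M) holds for varieties with ordinary reduction in dimension $1$, in the sense of \cite[Definition 4.1.0]{Zar}, at all but finitely many places. This is the hypothesis made in \cite{Lom}, so theorem \ref{thm_p} contains \cite[Theorems 5.7 and 5.9]{Lom}.

\section{Varieties of dimension at most $5$}\label{sect_Five}
We return to characteristic zero. Here we use Pink's theorem in the form from which (M) is derived \cite[Theorem 5.10]{Pink}: over $\Ql$, the group $G_\ell(A)^0$ is generated by the images of cocharacters whose weights on $V_A$ lie in $\{0,1\}$. (Pink works with the dual of $V_A$, which amounts to inverting the cocharacters.) These cocharacters play the part of the complex structure in the eigenvalue argument of Moonen and Zarhin \cite[(1.5) and \S3]{MZ99}.

\begin{lemma}\label{lem_Rigid}
Let $\fs$ be a simple ideal of $\fh_A$, and let $W,U$ be simple submodules of $V_A$. If $\fs^\perp$ kills $W$ and $U_\fs\cong W_\fs$, then $U\cong W$.
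\end{lemma}

\begin{proof}
Differentiating the cocharacters, we see that $\fg_A$ is generated as a Lie algebra by projectors $p$. If $p\neq0,\Id$, then $\nu(p)=1$, because $p^\dagger=\nu(p)\Id-p$ has the same eigenvalues as $p$. The projection $\fg_A\to\fh_A$ along the scalars sends such a $p$ to $p-\frac12\Id$. So $\fh_A$ is generated by elements $J=2p-\Id$, which satisfy $J^2=\Id$.

Write $U=W\otimes M$, with $M$ a simple $\fs^\perp$-module. A generator $J$ acts on $W$ by an operator $a$ with $a^2=1$, and on $U$ by $a\otimes1+1\otimes b$. The equation $J^2=\Id$ on $U$ becomes
\[
2a\otimes b+1\otimes b^2=0.
\]
The operator $a$ is nonzero, and it has trace zero because it comes from $\fs$. Hence $a$ and $1$ are linearly independent, and $b=0$. As this holds for every generator, $M$ is trivial.
\end{proof}

\begin{theorem}\label{thm_Split}
Let $X/K$ be absolutely simple of type I or II, with relative dimension odd or equal to $2$. For every abelian variety $Y/K$ with $\Hom(X,Y)=0$, we have $H_\ell(X\times Y)=H_\ell(X)\times H_\ell(Y)$.
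\end{theorem}

\begin{proof}
If not, lemma \ref{lem_Goursat} gives a simple ideal $\fs$ of $\fh_{X\times Y}$ acting nontrivially on simple submodules $W\subseteq V_X$ and $U\subseteq V_Y$. The dimension of $W$ is $4$ or is $2$ modulo $4$.

The module $W$ is symplectic. Indeed, $D=\End(X)\otimes\mathbb{Q}$ has a subfield of degree $de$ fixed pointwise by the Rosati involution: take $E$ in type I, and adjoin a symmetric noncentral element in type II \cite[\S21]{Mum}. Its eigenspaces in $V_X$ are mutually orthogonal simple submodules, and $W$ is isomorphic to one of them.

If $W$ had two nontrivial tensor factors, both would have even dimension by lemma \ref{lem_Four}, hence dimension $2$, and $W$ would be orthogonal. A simple module cannot be both orthogonal and symplectic. As the center acts trivially, $\fs^\perp$ kills $W$.

Next, $\fs$ is not of type $D_l$, since there the standard module is orthogonal and the half-spin modules have dimension divisible by $8$. Nor is it of type $A_{n-1}$ with $n>2$. In that case we would have $n=2m$ and $W=\Lambda^m\mathrm{Std}$, of dimension at least $6$; then $m\geq2$ would be a power of $2$, as in lemma \ref{lem_Four}, and the wedge pairing on $W$ would be symmetric. So $\fs$ is of type $A_1$, $B_l$ or $C_l$, and has only one minuscule module. Hence $U_\fs\cong W_\fs$, and $U\cong W$ by lemma \ref{lem_Rigid}. By proposition \ref{prop_Basic}(b), this contradicts $\Hom(X,Y)=0$.
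\end{proof}

Now fix an embedding $K\subset\mathbb{C}$ and let $H(A)$ be the Hodge group of $A_\mathbb{C}$. The Mumford--Tate conjecture asserts that $H_\ell(A)=H(A)_{\mathbb{Q}_\ell}$ for all $\ell$. As in \cite{Lom}, we rely on the following known facts.
\begin{enumerate}
\item[(i)] One has $H_\ell(A)\subseteq H(A)_{\mathbb{Q}_\ell}$ \cite[Proposition 6.2]{Del}, and the two groups have the same connected center \cite[Theorem 1.3.1]{Vas}.
\item[(ii)] The conjecture holds for absolutely simple varieties of dimension at most $5$, except possibly for fourfolds with endomorphism ring $\mathbb{Z}$ \cite{Ser68,Rib,Chi,MZ95}.
\item[(iii)] An absolutely simple variety of dimension at most $2$ is either CM, in which case $H$ and $H_\ell$ are tori, or of type I or II and of relative dimension $1$ or $2$ \cite[(2.1), (2.2)]{MZ99}.
\end{enumerate}

\begin{theorem}[{\cite[Theorem 6.1]{Lom}}]\label{thm_Five}
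Let $\dim A\leq5$. The Mumford--Tate conjecture holds for $A$, unless possibly $A$ has an absolutely simple factor $A_1$ of dimension $4$ with $\End(A_1)=\mathbb{Z}$. If $A$ is $\barK$-isogenous to the product of such an $A_1$ and an elliptic curve $A_2$, then $H_\ell(A)\cong H_\ell(A_1)\times H_\ell(A_2)$.
\end{theorem}

\begin{proof}
Neither $H$ nor $H_\ell$ changes when repeated factors are dropped. So we may assume that $A=A_1\times\cdots\times A_r$, with the $A_i$ absolutely simple and pairwise non-isogenous, and $\dim A_i\leq2$ for $i\geq2$.

Put $\delta(X)=\dim H_\ell(X)^{\der}$. If $X$ is absolutely simple of dimension at most $2$ and $\Hom(X,Y)=0$, then $\delta(X\times Y)=\delta(X)+\delta(Y)$. This is clear when $H_\ell(X)$ is a torus, and otherwise it follows from (iii) and theorem \ref{thm_Split}. Outside the exceptional case, (ii) therefore gives
\[
\delta(A)=\sum_i\delta(A_i)=\sum_i\dim H(A_i)^{\der}\geq\dim H(A)^{\der},
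\]
and the conjecture follows from (i).

If $A_2$ is not CM, the last assertion is a case of theorem \ref{thm_Split}. If $A_2$ is CM, every simple ideal kills $V_{A_2}$, and we apply lemma \ref{lem_Goursat} with $X=A_1$.
\end{proof}

The first assertion also follows from (ii) and the later, much deeper theorem of Commelin \cite{Com} that the Mumford--Tate conjecture is stable under products.

\begin{remark}\label{rmk_CM}
The same proof gives the Mumford--Tate conjecture for every product of elliptic curves and abelian surfaces, and theorem \ref{thm_Split} splits off the non-CM factors. In \cite[Corollary 4.5]{Lom} it is also asserted, on the basis of \cite{RM}, that pairwise non-isogenous simple CM factors split from one another. This is false in general.

Let $F$ be a non-Galois quartic CM field. Its Galois closure $L$ has degree $8$ and contains a second such field $F'\not\cong F$. Each of $F,F'$ is the endomorphism algebra of two isogeny classes of simple surfaces, whose Hodge groups have dimension $2$ \cite[(2.2), (4.1)]{MZ99}. Let $A$ be the product of these four surfaces, over a number field. The torus $H(A)$ is generated by the Galois conjugates of $\mu/\overline{\mu}$, where $\mu$ is the Hodge cocharacter. Since $\mu/\overline{\mu}$ is defined over $L$ and is inverted by complex conjugation, $\dim H(A)\leq4$. By (i) we get $\dim H_\ell(A)\leq4$, whereas the product of the four groups $H_\ell$ has dimension $8$. Nothing above depends on that corollary.
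\end{remark}

\end{document}
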